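\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3.6cm]{geometry}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\mono}{\mu_{\mathrm{mono}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Nodal topologies of monochromatic random waves]{On the support of the distribution of nodal topologies of monochromatic random waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canzani and Sarnak proved that every closed connected hypersurface of $\R^n$ occurs, up to diffeomorphism, with positive frequency in the zero set of a monochromatic random wave. We give a short proof of their theorem. One estimate for approximate solutions of the Helmholtz equation replaces the passage to analytic hypersurfaces, the continuation of eigenfunctions across the boundary, the Lax--Malgrange theorem and the expansions in Bessel functions.
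\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq 2$, and let $f$ be a random spherical harmonic of degree $\ell$ on $S^n$. This means that the coefficients of $f$ in a real $L^2$-orthonormal basis of the harmonics of that degree are independent standard Gaussians. Almost surely the zero set $f^{-1}(0)$ is a smooth closed hypersurface. Write $C(f)$ for the set of its connected components and $t(c)$ for the diffeomorphism type of $c\in C(f)$. The proportions in which the different types appear are recorded by the probability measure
\[
\mu_f=\frac{1}{|C(f)|}\sum_{c\in C(f)}\delta_{t(c)}.
\]
Let $H(n-1)$ be the countable set of types of compact connected smooth hypersurfaces without boundary in $\R^n$.

By the work of Nazarov and Sodin \cite{NS,NS2}, $|C(f)|$ is typically asymptotic to a positive multiple of $\ell^n$. Sarnak and Wigman \cite{SW1,SW2} went on to construct a probability measure $\mono$ on $H(n-1)$ such that
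\[
\sup_{\mathcal A}|\mu_f(\mathcal A)-\mono(\mathcal A)|\longrightarrow 0
\]
in probability as $\ell\to\infty$, where $\mathcal A$ runs over all sets of types. They obtain the same limit on any closed Riemannian $n$-manifold, for Gaussian combinations of the Laplace eigenfunctions with frequencies in $[T-\eta(T),T]$, where $\eta(T)\to\infty$ and $\eta(T)=o(T)$. The subject of this note is the following property of this universal measure.

\begin{theorem}[Canzani--Sarnak \cite{CS1,CS2}]\label{T:main}
For every $n\geq2$ and every $\tau\in H(n-1)$ one has $\mono(\tau)>0$. In other words, $\mono$ has support $H(n-1)$.
\end{theorem}

As explained in \cite{SW1}, the theorem comes down to a deterministic problem about the real vector space
\[
T_1=\operatorname{span}\big\{\cos\langle x,\xi\rangle,\ \sin\langle x,\xi\rangle:\ \xi\in S^{n-1}\big\}
\]
of finite sums of plane waves, all of which solve $(\Delta+1)f=0$. One has to find $f\in T_1$ whose zero set has a component of type $\tau$ that survives small perturbations of $f$. For $n=2$ the only type is the circle, and for $n=3$ each genus was obtained in \cite{SW1} by resolving the singular points of an explicit wave.

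In general dimension, \cite{CS1} starts from the first Dirichlet eigenfunction of the domain bounded by a hypersurface $c$ of type $\tau$. The obstacle is that this function lives on one side of $c$, while a stable zero set requires control on both sides. To overcome it, $c$ is first made real analytic by the theorems of Whitney and Thom. The eigenfunction then continues across $c$ as an exact solution, by analytic regularity at the boundary \cite{MN}. The continuation is approximated by an entire solution (Lax--Malgrange), that solution by a sum of Bessel functions, and that sum by an element of $T_1$. Thom's isotopy theorem identifies the resulting component. Analytic continuation followed by global approximation is also the route taken in \cite{CS2,BW} and described recently in \cite[\S1.1]{Ch}.

We keep the eigenfunction and observe that an exact continuation is unnecessary. \emph{Any} smooth extension solves the equation up to an error $O(\ep^N)$, for every $N$, within distance $\ep$ of the domain. A duality argument (Proposition \ref{P:approx}) bounds the distance from a function to $T_1$ by the error with which it solves the equation. So the extension lies within $O(\ep^2)$ of $T_1$ on this enlarged domain. On the two faces of the $\ep$-collar of $c$ it has opposite signs and size of order $\ep$. The approximating wave therefore vanishes on a graph over $c$.

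Besides the construction of $\mono$ and basic real and functional analysis, the proof uses only the Jordan--Brouwer theorem and the textbook properties of the first eigenfunction of a smooth domain.

\subsection{Acknowledgement of sources}
The use of the first eigenfunction of a dilated domain comes from Enciso and Peralta-Salas \cite[Remark A.2]{EP} and from \cite{CS1}. Proposition \ref{P:criterion} is the criterion of \cite{SW1}, modelled on \cite{NS,NS2}, and Lemma \ref{L:Rellich} is due to Rellich \cite{Re}. We include the standard proofs of both. Combining the Hahn--Banach theorem with Rellich's lemma is the usual way to approximate exact solutions by superpositions of plane waves; see \cite[Proposition 3.4]{SS} and \cite[Proposition 2.2]{KSS}, and also \cite{We}. Division of a Fourier transform by the symbol goes back to Malgrange \cite{Ma}. In their work on nesting, Canzani and Sarnak \cite[\S4]{CS2} use duality to approximate arbitrary smooth functions on sets of measure zero. The contribution here is to put the duality argument in a quantitative form, uniform in the compact set, and to apply it to a smooth extension of the eigenfunction.

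\section{Proof of Theorem \ref{T:main}}

Let $B_R$ be the open ball of radius $R$ about the origin and $\sigma$ the rotation invariant probability measure on $S^{n-1}$. For a compact $K\subset\R^n$ put
\[
\|u\|_{C^1(K)}=\max_K\big(|u|+|\nabla u|\big).
\]
The monochromatic field on $\R^n$ is the centered, stationary, almost surely smooth real Gaussian field $F$ with
\begin{equation}\label{E:cov}
\E\big(F(x)F(y)\big)=\int_{S^{n-1}}e^{i\langle x-y,\xi\rangle}\,d\sigma(\xi).
\end{equation}
Let $N(\tau,R)$ count the components of $F^{-1}(0)$ that lie in $B_R$ and have type $\tau$. All that we take from Sarnak and Wigman is the formula by which their measure is constructed (\cite[\S2.2]{SW1}, \cite[Theorem 3.3 and \S4]{SW2}):
\begin{equation}\label{E:mu}
\mono(\tau)=\frac1\beta\,\lim_{R\to\infty}\frac{\E\, N(\tau,R)}{\operatorname{vol}(B_R)}.
\end{equation}
Here $\beta\in(0,\infty)$ is the mean number of components of all types per unit volume.

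\begin{proposition}\label{P:criterion}
Suppose that there are $f\in T_1$, a closed ball $B$ and $\delta>0$ such that the zero set of every smooth $u$ with $\|u-f\|_{C^1(B)}<\delta$ has a component of type $\tau$ contained in $B$. Then $\mono(\tau)>0$.
\end{proposition}

\begin{proof}
Let $S$ be the support of the law of $F$ in the separable Banach space $C^1(B)$. If $F'$ is an independent copy of $F$ and $a^2+b^2=1$, then $aF+bF'$ has the law of $F$. Hence $au+bv\in S$ for all $u,v\in S$. Taking $u=v$ and iterating shows that $S$ is stable under real scalars, and then $a=b$ shows that it is stable under sums. Thus $S$ is a closed subspace.

Let $L$ be a bounded functional on $C^1(B)$ vanishing on $S$, so that $L(F)=0$ almost surely. Writing $L$ as a sum of measures applied to a function and its first derivatives, we get from \eqref{E:cov} and Fubini's theorem
\[
0=\E\big(L(F)^2\big)=\int_{S^{n-1}}\Big(L\big(\cos\langle\cdot,\xi\rangle\big)^2+L\big(\sin\langle\cdot,\xi\rangle\big)^2\Big)\,d\sigma(\xi).
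\]
The integrand is continuous, so $L$ vanishes on $T_1$. By Hahn--Banach, $T_1\subset S$.

Consequently $B$ contains a component of $F^{-1}(0)$ of type $\tau$ with some probability $p>0$. By stationarity so does each translate of $B$. For large $R$ the ball $B_R$ contains at least $\gamma R^n$ disjoint translates, with $\gamma>0$ fixed. So $\E\, N(\tau,R)\geq p\gamma R^n$, and \eqref{E:mu} applies.
\end{proof}

The approximation of functions by elements of $T_1$ rests on the absence of square integrable waves near infinity.

\begin{lemma}\label{L:Rellich}
Let $v$ be a smooth solution of $(\Delta+1)v=0$ on $\{|x|>R\}$, where $R>0$. If $v$ and $\nabla v$ are square integrable there, then $v=0$.
\end{lemma}

\begin{proof}
For a spherical harmonic $Y$ of degree $\ell$ on $S^{n-1}$, set
\[
a(r)=r^{\frac{n-1}{2}}\int_{S^{n-1}}v(r\theta)Y(\theta)\,d\sigma(\theta).
\]
In polar coordinates the equation gives $a''+a=\kappa r^{-2}a$, with the constant $\kappa=\ell(\ell+n-2)+\frac14(n-1)(n-3)$. The function $E=|a|^2+|a'|^2$ is integrable on $(R,\infty)$ by hypothesis, and $|E'|\leq|\kappa|r^{-2}E$. So $e^{-|\kappa|/r}E(r)$ is nonnegative, nondecreasing and integrable, which forces $E=0$. Since $Y$ was arbitrary, $v=0$.
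\end{proof}

We can now prove the main estimate. It is important that its constant does not depend on $K$.

\begin{proposition}\label{P:approx}
Let $K\subset B_R$ be a compact set with $\R^n\setminus K$ connected. Let $h\in C^\infty(\R^n)$ and $g\in C_c^\infty(B_R)$ be real functions with $(\Delta+1)h=g$ in a neighbourhood of $K$. Then
\[
\inf_{f\in T_1}\|h-f\|_{C^1(K)}\leq C\,\|g\|_{C^{n+1}(\R^n)},
\]
where $C$ depends only on $n$ and $R$.
\end{proposition}

\begin{proof}
The expression $d(u)=\inf_{f\in T_1}\|u-f\|_{C^1(K)}$ is a seminorm on the real space $C^\infty(\R^n)$. By Hahn--Banach there is a linear functional $L$ with $L(h)=d(h)$ and $|L(u)|\leq d(u)$ for all $u$. As $d(u)\leq\|u\|_{C^1(K)}$, this $L$ is a distribution supported in $K$. Its Fourier transform is
\[
\widehat L(\xi)=L\big(\cos\langle\cdot,\xi\rangle\big)-iL\big(\sin\langle\cdot,\xi\rangle\big).
\]
Write $\xi=s\omega$ with $s\geq0$ and $|\omega|=1$. In the $C^1(K)$ norm, $\cos\langle\cdot,\xi\rangle$ is within $(2R+1)|1-s|$ of $\cos\langle\cdot,\omega\rangle\in T_1$, and likewise for the sine. Therefore
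\[
|\widehat L(\xi)|\leq(4R+2)\,|1-s|\leq(4R+2)\,\big|1-|\xi|^2\big|.
\]
So $\widehat w(\xi)=\widehat L(\xi)/(1-|\xi|^2)$ defines a tempered distribution $w$ with
\begin{equation}\label{E:w}
(\Delta+1)w=L,\qquad \|\widehat w\|_{L^\infty}\leq 4R+2.
\end{equation}

We claim that $w$ is supported in $K$. Let $\rho\in C_c^\infty(B_1)$. The Fourier transform of $w*\rho$ decays rapidly, so $w*\rho$ and its gradient are in $L^2(\R^n)$. Also $(\Delta+1)(w*\rho)=L*\rho$ vanishes for $|x|>R+1$. By Lemma \ref{L:Rellich}, $w*\rho$ vanishes there. Letting $\rho$ tend to the Dirac mass, we see that $w$ does too. On $\R^n\setminus K$ the distribution $w$ is a real analytic function, because $e^{y}w(x)$ is harmonic in $(x,y)\in(\R^n\setminus K)\times\R$. Since $\R^n\setminus K$ is connected, the claim follows.

Now $(\Delta+1)h$ and $g$ agree near the compact support of $w$, so \eqref{E:w} yields
\[
d(h)=L(h)=\langle w,(\Delta+1)h\rangle=\langle w,g\rangle\leq(2\pi)^{-n}(4R+2)\,\|\widehat g\|_{L^1}.
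\]
Finally, integration by parts gives $|\widehat g(\xi)|\leq C'(1+|\xi|)^{-n-1}\|g\|_{C^{n+1}}$ with $C'$ depending only on $n$ and $R$. This bounds $\|\widehat g\|_{L^1}$ as required.
\end{proof}

\begin{remark}
When $g=0$ this is the known statement that a solution defined near $K$ is a $C^1(K)$ limit of sums of plane waves. That case covers all three successive approximations in \cite{CS1}. Allowing $g\neq0$ adds only the last lines of the proof, and it is what removes the need for an analytic hypersurface.
\end{remark}

\subsection{Proof of Theorem \ref{T:main}}

Let $c\subset\R^n$ be a smooth hypersurface of type $\tau$. The Jordan--Brouwer theorem \cite{Li} says that $\R^n\setminus c$ has exactly two components, each with boundary $c$. Call the bounded one $A$, and let $\nu$ be its outer unit normal. After dilating $c$, we may assume that the first Dirichlet eigenvalue of $A$ equals $1$. The corresponding eigenfunction $h$ can be taken positive in $A$, it is smooth up to the boundary, and Hopf's lemma applies to it \cite[\S\S6.5.1, 6.3.2, 6.4.2]{Ev}. Thus $h\in C^\infty(\overline A)$ and
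\[
(\Delta+1)h=0\ \text{ in }A,\qquad h=0\ \text{ and }\ \partial_\nu h<0\ \text{ on }c.
\]
Extend $h$ in any way to a real function in $C^\infty(\R^n)$, for instance by Borel's lemma in the normal variable.

For small $t_0>0$ the map $(p,t)\mapsto p+t\nu(p)$ embeds $c\times[-t_0,t_0]$ in $\R^n$, and we use $(p,t)$ as coordinates on this collar. Decreasing $t_0$ and multiplying $h$ by a positive constant, we arrange that
\begin{equation}\label{E:slope}
h(p,0)=0,\qquad \partial_t h(p,t)\leq-2\quad\text{for }|t|\leq t_0.
\end{equation}
Fix a ball $B_R$ containing $A$ and the collar. For $0<\ep<\min(1,t_0/3)$ let
\[
K_\ep=A\cup\{|t|\leq\ep\}.
\]
This set is compact. Its complement is connected, since stretching $(\ep,t_0]$ onto $(0,t_0]$ maps it homeomorphically onto $\R^n\setminus\overline A$.

Choose a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. Define
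\[
g_\ep=\chi(t/\ep)\,(\Delta+1)h
\]
on the collar, and $g_\ep=0$ elsewhere. Because $(\Delta+1)h=0$ in $A$, the function $g_\ep$ is smooth, is supported in $\{0\leq t\leq3\ep\}$, and coincides with $(\Delta+1)h$ near $K_\ep$. For the same reason every derivative of $(\Delta+1)h$ vanishes on $c$. By Taylor's formula, its derivatives of order at most $n+1$ are $O(\ep^{n+3})$ on the support of $g_\ep$, while those of $\chi(t/\ep)$ are $O(\ep^{-n-1})$. Hence
\[
\|g_\ep\|_{C^{n+1}(\R^n)}=O(\ep^2).
\]
By Proposition \ref{P:approx}, we can fix a small $\ep$ and an $f\in T_1$ with
\[
\|f-h\|_{C^1(K_\ep)}<\ep/2.
\]

Let $u$ be any smooth function with $\|u-f\|_{C^1(\overline{B_R})}<\ep/2$. Then $\|u-h\|_{C^1(K_\ep)}<\ep<1$. From \eqref{E:slope} we have $h(p,-\ep)\geq2\ep$ and $h(p,\ep)\leq-2\ep$, and so
\[
u(p,-\ep)>0>u(p,\ep),\qquad \partial_t u(p,t)<-1\quad\text{for }|t|\leq\ep.
\]
For each $p\in c$, then, $u(p,\cdot)$ has exactly one zero $\varphi(p)$ in $(-\ep,\ep)$, and $\varphi$ is smooth by the implicit function theorem. The graph of $\varphi$ is a compact connected hypersurface in $B_R$, diffeomorphic to $c$. It is the intersection of $u^{-1}(0)$ with the open set $\{|t|<\ep\}$, so it is both open and closed in $u^{-1}(0)$. It is therefore a component of type $\tau$. Proposition \ref{P:criterion}, with $B=\overline{B_R}$ and $\delta=\ep/2$, gives $\mono(\tau)>0$.
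\qed

\medskip

We close with a comparison to the work of Enciso and Peralta-Salas \cite{EP}. Their method is to build an exact local solution with a robust level set and then to approximate it globally. It handles variable coefficients and noncompact level sets, neither of which is considered here. For a compact hypersurface and the operator $\Delta+1$, the argument above shows that the local solution need only be exact on one side of the hypersurface, and that a single approximation leads from it to a finite sum of plane waves.

\end{document}
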